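\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ff}{\mathcal F}
\newcommand{\dd}{\mathcal D}
\newcommand{\uu}{\mathcal U}
\newcommand{\ee}{\mathcal E}
\newcommand{\LL}{\mathcal L}
\newcommand{\sss}{\mathcal S}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}
\newtheorem{cla}{Claim}
\newtheorem{obs}{Observation}
\theoremstyle{definition}
\newtheorem{defi}{Definition}
\newtheorem{prb}{Problem}

\title{The Erd\H os matching problem in down-sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\dd$ be an arbitrary down-set (simplicial complex) whose maximal members have at least $Csk$ elements, where $C$ is an absolute constant. We prove that every largest family of $k$-element members of $\dd$ with no $s+1$ pairwise disjoint sets is a union of $s$ stars. Thus the Erd\H os Matching Conjecture holds in every down-set, in a range that is optimal up to the value of $C$.

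We also prove a rainbow version for $s+1$ different down-sets, and a weighted non-uniform version, which is an analogue of Chv\'atal's conjecture for matchings. The proofs transfer bounds from the biased measure on the cube to all down-sets. The same method removes the logarithm from the spread lemma for subfamilies of down-sets.
\end{abstract}

\section{Introduction}

We work with families of subsets of $[n]=\{1,\ldots,n\}$. A \emph{down-set} is a family closed under taking subsets, and an \emph{up-set} is one closed under taking supersets. We write $\ff^\uparrow$ for the up-set generated by $\ff$, and $\ff^{(k)}$ for the family of $k$-element members of $\ff$. For a family $\ff$ of non-empty sets, the \emph{matching number} $\nu(\ff)$ is the largest number of pairwise disjoint members of $\ff$. So $\ff$ is intersecting iff $\nu(\ff)\le 1$. For $T\subset[n]$ put
$$\sss(T):=\{A\subset[n]:A\cap T\neq\emptyset\}.$$
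The families $\sss(v):=\sss(\{v\})$ are the \emph{stars}. Clearly $\nu(\sss(T))\le |T|$.

The Erd\H os--Ko--Rado Theorem has two classical extensions. The first replaces the cube by a down-set. Chv\'atal \cite{C} conjectured that in every down-set some star is a largest intersecting subfamily. Frankl and Kupavskii \cite{FK} proved this for families of covering number $2$, as a consequence of their two-families version of Berge's theorem \cite{B} on matchings in down-sets. The full conjecture, together with Kleitman's version for decreasing weights, was recently proved by Chang, Liu and Liu \cite{CLL}; see also \cite{EFF,Kee}.

The uniform counterpart is a conjecture of Holroyd and Talbot \cite{HT} for independence complexes of graphs, and of Borg \cite{Bo} in general. It asserts that a star is a largest intersecting subfamily of $\dd^{(k)}$ if all maximal members of $\dd$ have size at least $2k$. Borg proved this with a cubic bound in place of $2k$. Kupavskii \cite{Ku} obtained a bound that is linear up to logarithmic factors.

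The second extension allows a larger matching number. The Erd\H os Matching Conjecture \cite{E} predicts that a union of $s$ stars is the largest $k$-uniform family with $\nu\le s$, unless $n$ is very close to $(s+1)k$.

\begin{thm}[Frankl \cite{F}]\label{frankl}
If $n\ge (2s+1)k-s$, $\ff\subset\binom{[n]}k$ and $\nu(\ff)\le s$, then $|\ff|\le\binom nk-\binom{n-s}k$.
\end{thm}

For large $s$ the range was extended to about $\frac53sk$ in \cite{FK2}. A \emph{rainbow matching} in $\ff_0,\ldots,\ff_s$ is a choice of pairwise disjoint sets $A_i\in\ff_i$. The next result settles a conjecture of Huang, Loh and Sudakov \cite{HLS} in the linear range.

\begin{thm}[Keevash--Lifshitz--Long--Minzer \cite{KLLM}]\label{kllm}
There is a constant $C_0\ge1$ with the following property. If $n\ge C_0sk$ and each of $\ff_0,\ldots,\ff_s\subset\binom{[n]}k$ has more than $\binom nk-\binom{n-s}k$ members, then they have a rainbow matching.
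\end{thm}

In this paper we combine the two extensions. For a down-set $\dd$ put
$$e_s(\dd,k):=\max_{|T|\le s}|\dd^{(k)}\cap\sss(T)|.$$
Our main result is the following.

\begin{thm}\label{main}
Let $s,k\ge1$, and let $\dd$ be a down-set all of whose maximal members have size at least $2^{39}sk$. If $\ff\subset\dd^{(k)}$ and $\nu(\ff)\le s$, then
\begin{equation}\label{eqmain}
|\ff|\le e_s(\dd,k).
\end{equation}
Equality holds only if $\ff=\dd^{(k)}\cap\sss(T)$ for a set $T$ of at most $s$ elements.
\end{thm}

No symmetry of $\dd$ is assumed. The theorem applies, for example, to the independent sets of any matroid of rank at least $2^{39}sk$, and to those of any graph whose maximal independent sets have at least this size. We made no attempt to optimize the constant. The order $sk$ is best possible: for $k\ge2$ the bound \eqref{eqmain} fails for the power set of an $((s+1)k-1)$-element set. We are not aware of an earlier result of this kind for $s\ge2$ in the linear range.

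As in \cite{FK}, the families may also come from different down-sets.

\begin{thm}\label{rainbow}
There is a constant $C$ with the following property. Let $\dd_0,\ldots,\dd_s\subset2^{[n]}$ be down-sets all of whose maximal members have size at least $Csk$. If $\ff_i\subset\dd_i^{(k)}$ and $|\ff_i|>e_s(\dd_i,k)$ for every $i$, then $\ff_0,\ldots,\ff_s$ have a rainbow matching.
\end{thm}

We turn to non-uniform families. For $s\ge2$ the literal analogue of Chv\'atal's conjecture is false, since the sets of size greater than $n/(s+1)$ make up almost all of $2^{[n]}$. The right setting is that of weights.

\begin{defi}
A function $\omega:2^{[n]}\to\mathbb R_{\ge0}$ is \emph{$\rho$-steep} if $\omega(A\cup\{v\})\le\rho\,\omega(A)$ whenever $v\notin A$. We write $\omega(\ff):=\sum_{A\in\ff}\omega(A)$.
\end{defi}

The basic example is $\omega(A)=\rho^{|A|}$ for $A$ in a down-set, and $\omega(A)=0$ otherwise.

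\begin{thm}\label{weighted}
Let $\omega$ be $\rho$-steep with $0<\rho\le\frac1{30s}$. If $\nu(\ff)\le s$, then
$$\omega(\ff)\le\max_{|T|\le s}\omega(\sss(T)).$$
\end{thm}

The example above, with $\omega(A)=\rho^{|A|}$, shows that this fails for every $\rho>1/s$. For $s=1$ the sharp range $\rho\le1$ is the theorem of \cite{CLL}.

Let $\mu_p$ be the \emph{$p$-biased measure}, $\mu_p(\ff):=\sum_{A\in\ff}p^{|A|}(1-p)^{n-|A|}$. All our proofs compare the weight of an up-set with its biased measure. The simplest statement of this type is of independent interest.

\begin{thm}\label{spread}
Let $0<p<1$, and let $\dd$ be a down-set all of whose maximal members have size at least $5k/p$. Put $\Delta:=e_1(\dd,k)$. Then every non-empty $\ff\subset\dd^{(k)}$ satisfies
$$\mu_p(\ff^\uparrow)\ge\frac{p|\ff|}{p|\ff|+4\Delta}.$$
\end{thm}

In particular, $\mu_p(\ff^\uparrow)\ge\frac12$ once $p\ge4\Delta/|\ff|$. The spread lemma \cite{ALWZ,FKNP} gives this conclusion only for values of $p$ that are larger by a factor of order $\log k$.

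Shifting is not available in a general down-set, and we do not use the spectral method of \cite{CLL,EFF}. Instead, we choose an up-set that maximizes its weight minus a penalty depending on its biased measure. Comparing it with its two sections at an element shows that every element on which it depends has very large influence. Local replacements of this kind go back to the generating sets of Ahlswede and Khachatrian \cite{AK}. In the proof of Theorem~\ref{main} we also use two ideas from the junta method and from biased stability arguments \cite{EKL,KL,KLLM}: treating influential elements separately, and gaining by lowering the bias.

\section{Proof of Theorem~\ref{weighted}}\label{secw}

We begin with notation that is used throughout. For an up-set $\uu$ and an element $v$, define the up-sets
$$\uu_v:=\{A:A\setminus\{v\}\in\uu\},\qquad \uu^v:=\{A:A\cup\{v\}\in\uu\}.$$
Then $\uu_v\subset\uu\subset\uu^v$. We call $v$ \emph{essential} if $\uu_v\neq\uu^v$. Every up-set other than $\emptyset$ and $2^{[n]}$ has an essential element. The \emph{influence} of $v$ is $I_v:=\mu_p(\uu^v)-\mu_p(\uu_v)$.

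We need some standard facts (see \cite[Chapter 8]{OD}). Let $\mu=\mu_p(\uu)$, and let $\hat f(S)$ be the $p$-biased Fourier coefficients of the indicator function of $\uu$. Then $\frac{d\mu}{dp}=\sum_vI_v$ and
\begin{equation}\label{fourier}
\begin{gathered}
\sum_{S\ne\emptyset}\hat f(S)^2=\mu(1-\mu),\qquad
\sum_S|S|\hat f(S)^2=p(1-p)\sum_vI_v,\\
\hat f(\{v\})^2=p(1-p)I_v^2 .
\end{gathered}
\end{equation}
We also use the Harris--Kleitman inequality \cite{Har,K}: an increasing and a decreasing function have non-positive covariance with respect to $\mu_p$.

\begin{obs}\label{obs}
Let $\omega$ be $\rho$-steep, let $0<p<1$, and let $v$ be essential for the up-set $\uu$. Put $a:=\omega(\uu\setminus\uu_v)$ and
$$d:=1-\mu_p(\uu),\quad d_0:=1-\mu_p(\uu_v),\quad d_1:=1-\mu_p(\uu^v),\quad J:=1-\frac{d_1}{d_0}.$$
Then $0<J\le1$, $d=(1-pJ)d_0$, and
$$a\le\omega(\sss(v)),\qquad \omega(\uu^v\setminus\uu)\ge a/\rho .$$
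\end{obs}

\begin{proof}
We have $d=(1-p)d_0+pd_1$. All members of $\uu\setminus\uu_v$ contain $v$, and deleting $v$ maps this family bijectively onto $\uu^v\setminus\uu$.
\end{proof}

Theorems~\ref{frankl} and~\ref{kllm} are used only through the following well-known reformulation.

\begin{lem}\label{biased}
Let $\uu,\uu_0,\ldots,\uu_s\subset2^{[n]}$ be up-sets not containing $\emptyset$.
\begin{itemize}
\item[(i)] If $\nu(\uu)\le s$ and $p<\frac1{2s+1}$, then $\mu_p(\uu)\le1-(1-p)^s$.
\item[(ii)] If $\uu_0,\ldots,\uu_s$ have no rainbow matching and $p<\frac1{C_0s}$, then $\mu_p(\uu_i)\le1-(1-p)^s$ for some $i$.
\end{itemize}
\end{lem}

\begin{proof}
Replace each up-set by the family of all $\lfloor pN\rfloor$-subsets of $[N]$ whose trace on $[n]$ belongs to it. This creates no forbidden matching. As $N\to\infty$, the density of the new family tends to the $\mu_p$-measure of the old one. The density of a union of $s$ stars tends to $1-(1-p)^s$. Now apply Theorem~\ref{frankl} or Theorem~\ref{kllm}.
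\end{proof}

\begin{proof}[Proof of Theorem~\ref{weighted}]
Call $\omega(\sss(v))$ the degree of $v$. If at most $s$ elements have positive degree, there is nothing to prove. So let $\sigma>0$ be the $(s+1)$-st largest degree, and put $W_j:=\max_{|T|\le j}\omega(\sss(T))$. Define
$$\Theta(x):=\begin{cases}W_s-0.9\,\sigma(s-x),& x\le s,\\ W_s+2\sigma(x-s),& x\ge s.\end{cases}$$
We claim that
\begin{equation}\label{theta}
W_j\le\Theta(j)\quad\text{for all integers } j\ge0 .
\end{equation}
The sets containing both $u$ and $v$ have total weight at most $\rho\,\omega(\sss(v))$. Hence adding an element of degree at least $\sigma$ to a set $T$ with $|T|<s$ increases $\omega(\sss(T))$ by at least $(1-s\rho)\sigma\ge0.9\sigma$. If $|T|>s$, then $T$ has an element of degree at most $\sigma$, and deleting it costs at most $\sigma$. This proves \eqref{theta}.

Put $p:=\frac1{2s+2}$ and $\lambda:=-\ln(1-p)$. Since $p\le\frac14$, we have $\lambda<1.16p$. For an up-set $\uu\ne2^{[n]}$ define $x(\uu)$ by
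$$1-\mu_p(\uu)=(1-p)^{x(\uu)}.$$
Thus $x(\sss(T))=|T|$, and $x(\ff^\uparrow)\le s$ by Lemma~\ref{biased}. It is therefore enough to prove that
$$\omega(\uu)\le\Theta(x(\uu))\quad\text{for every up-set }\uu\ne2^{[n]}.$$

Suppose not, and choose $\uu\ne2^{[n]}$ maximizing $\omega(\uu)-\Theta(x(\uu))$. By \eqref{theta}, $\uu\neq\emptyset$. Write $x=x(\uu)$, fix an essential element $v$, and use the notation of Observation~\ref{obs}. We have
\begin{equation}\label{step}
\frac{pJ}\lambda\le x-x(\uu_v)=\frac1\lambda\ln\frac1{1-pJ}\le1 .
\end{equation}
Comparing $\uu$ with $\uu_v$ gives
\begin{equation}\label{down}
a\ge\Theta(x)-\Theta(x(\uu_v))\ge0.9\,\sigma pJ/\lambda .
\end{equation}
If $J<1$, then $\uu^v\neq2^{[n]}$, and comparing $\uu$ with $\uu^v$ gives
$$\frac a\rho\le2\sigma\big(x(\uu^v)-x\big)\le\frac{2\sigma}\lambda\ln\frac1{1-J}.$$
Consequently
$$\frac{J}{\ln\frac1{1-J}}\le\frac{2\rho}{0.9p}\le\frac8{27}.$$
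The left-hand side decreases in $J$ and exceeds $0.31$ at $J=0.95$. Hence
\begin{equation}\label{large}
J>0.95\quad\text{for every essential element.}
\end{equation}

Next we show that $x<s+1$. Otherwise $x(\uu_v)\ge s$ by \eqref{step}. The first inequality in \eqref{down} then gives $a\ge2\sigma pJ/\lambda>\sigma$. So every essential element has degree greater than $\sigma$, and there are at most $s$ of them. But then $\uu$ lies in a union of $s$ stars and $x\le s$, a contradiction. It follows that $d>(1-p)^{s+1}\ge\frac12$.

Let $R$ be the set of essential elements. Each of them has influence $Jd_0>0.95d$. By \eqref{fourier},
$$|R|\,p(1-p)(0.95d)^2\le d(1-d).$$
Thus $|R|p<1.5$ and $|R|\lambda<2$.

Suppose that $\{v\}\notin\uu$ for some $v\in R$, and let $X$ be a $p$-biased random subset of $[n]\setminus\{v\}$. If $X\cup\{v\}\in\uu$, then $X$ meets $R$. By the Harris--Kleitman inequality,
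$$J=\Pr\big[X\cup\{v\}\in\uu\mid X\notin\uu\big]\le\Pr[X\cap R\ne\emptyset]\le1-e^{-2}.$$
This contradicts \eqref{large}. Hence $\uu=\sss(R)$ and $x=|R|$, which contradicts \eqref{theta}.
\end{proof}

\section{A transference theorem for $k$-sets}

The indicator function of $\dd^{(k)}$ is not steep. We shall complete it to a steep function using the lower levels of $\dd$. This loses a constant factor, so we need a more careful argument to recover an exact bound.

\begin{defi}
An up-set $\uu$ is \emph{$(s,k)$-closed} if for every $A\notin\uu$ with $0<|A|<k$ there are at most $sk$ elements $u$ such that $A\cup\{u\}\in\uu$.
\end{defi}

\begin{thm}\label{transfer}
Let $0<p\le\frac1{2s}$, and let $\uu$ be an $(s,k)$-closed up-set with $\mu_p(\uu)\le1-(1-p)^s$. Let $\dd$ be a down-set all of whose maximal members have size at least $2^{37}k/p$. Then
$$|\uu\cap\dd^{(k)}|\le e_s(\dd,k).$$
If equality holds, then $\uu\cap\dd^{(k)}\subset\sss(T)$ for some $T$ with $|T|\le s$.
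\end{thm}

We need four lemmas. The first is the key one.

\begin{lem}\label{key}
Let $0<p<1$, and let $\omega$ be $\rho$-steep with $0<\rho\le p/2$. Suppose that $\omega(\sss(v))\le\Delta$ for all $v$. Then every up-set $\uu\ne2^{[n]}$ satisfies
$$\omega(\uu)\le\frac{2\Delta}p\cdot\frac{\mu_p(\uu)}{1-\mu_p(\uu)} .$$
\end{lem}

\begin{proof}
We may assume that $\Delta>0$. Put $K:=2\Delta/p$. If the lemma fails, choose $\uu\ne2^{[n]}$ maximizing $\omega(\uu)-K/(1-\mu_p(\uu))$. Then $\uu\neq\emptyset$. Fix an essential element $v$ and use the notation of Observation~\ref{obs}. Comparing with $\uu_v$, we get
$$a\ge K\Big(\frac1d-\frac1{d_0}\Big)=\frac{KpJ}d .$$
If $J<1$, then comparing with $\uu^v$, we get
$$\frac a\rho\le K\Big(\frac1{d_1}-\frac1d\Big)=\frac Kd\cdot\frac{(1-p)J}{1-J}.$$
Together these give $1-J\le\rho(1-p)/p<\frac12$. So $J>\frac12$ in all cases. Therefore $a>Kp/2=\Delta$, which is impossible.
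\end{proof}

The other three lemmas are standard.

\begin{lem}\label{dom}
If $\omega$ is $\rho$-steep and $\rho\le p<1$, then $\omega(\uu)\le\mu_p(\uu)\,\omega(2^{[n]})$ for every up-set $\uu$.
\end{lem}

\begin{proof}
The function $\omega(A)/\mu_p(\{A\})$ is decreasing. Apply the Harris--Kleitman inequality.
\end{proof}

\begin{lem}\label{sample}
For an up-set $\uu$ and a positive integer $r$ we have
$$1-\mu_p(\uu)\le\big(1-\mu_{p/r}(\uu)\big)^r .$$
In particular, $\mu_{p/r}(\uu)\le\frac1r\ln\frac1{1-\mu_p(\uu)}$.
\end{lem}

\begin{proof}
The union of $r$ independent $(p/r)$-biased sets has bias at most $p$. If it is not in $\uu$, then none of the $r$ sets is.
\end{proof}

\begin{lem}\label{decay}
Let $\uu$ be an up-set with $\mu_p(\uu^v)\le\frac17$ for all $v$. Then $\mu_q(\uu)\le(q/p)^{3/2}\mu_p(\uu)$ for $0<q\le p$.
\end{lem}

\begin{proof}
At any bias $q\le p$, the measure $\mu=\mu_q(\uu)$ and all influences are at most $\frac17$. By \eqref{fourier},
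$$\frac{12}7\mu\le2\sum_{S\ne\emptyset}\hat f(S)^2\le\sum_S|S|\hat f(S)^2+\sum_v\hat f(\{v\})^2\le\frac87\,q\,\frac{d\mu}{dq}.$$
Thus $q\frac{d\mu}{dq}\ge\frac32\mu$, and we integrate.
\end{proof}

We shall also restrict up-sets to smaller ground sets. Note that for $V\subset[n]$ the biased measure of $\uu\cap2^V$, computed in $2^V$, is at most that of $\uu$.

\begin{proof}[Proof of Theorem~\ref{transfer}]
We may assume that $\dd\neq\emptyset$, so that $n>2s+1$. Put
$$p_1:=2^{-12}p,\qquad p_2:=2^{-34}p,\qquad \rho:=2^{-35}p .$$
Define $\omega(A):=\rho^{|A|-k}$ if $A\in\dd$ and $|A|\le k$, and $\omega(A):=0$ otherwise. This function is $\rho$-steep.

For a family $\ee$ write $\|\ee\|:=|\ee\cap\dd^{(k)}|$, so that $\|\ee\|\le\omega(\ee)$. Put $\deg v:=\|\sss(v)\|$ and $\deg Z:=\sum_{z\in Z}\deg z$. For $v\notin W$ let
$$\sss(v,W):=\{A:v\in A,\ A\cap W=\emptyset\}.$$

\begin{cla}\label{top}
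Let $v\notin W$ and $|W|\le s$.
\begin{itemize}
\item[(i)] If $\ee=\sss(v,W)$ or $\ee=\sss(v,W)\setminus\uu$, then $\omega(\ee)\le2\|\ee\|$.
\item[(ii)] $\|\sss(v,W)\|\ge\frac12\deg v$.
\end{itemize}
\end{cla}

\begin{proof}
Let $A\in\ee\cap\dd^{(j)}$ with $j<k$, and choose a maximal member of $\dd$ containing $A$. Since $\uu$ is $(s,k)$-closed, at least
$$2^{37}k/p-k-s-sk\ge2k/\rho$$
of its elements extend $A$ to a member of $\ee\cap\dd^{(j+1)}$. Each $(j+1)$-set arises in at most $k$ ways. Hence $|\ee\cap\dd^{(j)}|\le\frac\rho2|\ee\cap\dd^{(j+1)}|$. Summing a geometric series gives (i).

For $u\in W$, the number of members of $\dd^{(k)}$ containing both $u$ and $v$ is at most $\rho\,\omega(\sss(v))\le2\rho\deg v$. As $2s\rho\le\frac12$, this gives (ii).
\end{proof}

\medskip\noindent\emph{Heavy elements.}
Put $m_v:=1-\mu_p(\uu^v)$, and call $v$ \emph{heavy} if $m_v\le2^{-18}$. If there are at most $s$ heavy elements, let $T$ consist of all of them. Otherwise let $T$ consist of $s$ heavy elements of largest degree. Put
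$$t:=|T|,\qquad u:=s-t,\qquad M:=\sum_{v\in T}m_v,\qquad Q:=\sum_{v\in T}m_v\deg v .$$
Let $\LL:=\uu\cap2^{[n]\setminus T}$, regarded as an up-set on the ground set $[n]\setminus T$. Note that $\mu_p(\LL)\le\mu_p(\uu)\le sp\le\frac12$.

We split the sets outside $\uu$ according to whether they meet $T$. This gives
$$(1-p)^s\le1-\mu_p(\uu)\le(1-p)^t\big(1-\mu_p(\LL)\big)+pM .$$
Since $(1-p)^t\ge\frac12$ and $(1-p)^u\ge1-up$, it follows that
\begin{equation}\label{lightmeasure}
\mu_p(\LL)\le p\,(u+2M).
\end{equation}

Next we count the members of $\sss(T)$ that are missing from $\uu$. For $v\in T$ put $\ee_v:=\sss(v,T\setminus\{v\})$. By Lemma~\ref{sample}, $1-\mu_{p/2}(\uu^v)\ge\sqrt{m_v}$. Apply Lemma~\ref{dom}, with bias $p/2$, to the function $B\mapsto\omega(B\cup\{v\})$ on the ground set $[n]\setminus T$. We obtain
$$\omega(\ee_v\setminus\uu)\ge\sqrt{m_v}\,\omega(\ee_v).$$
By Claim~\ref{top} and $m_v\le2^{-18}$,
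$$\|\ee_v\setminus\uu\|\ge\tfrac14\sqrt{m_v}\deg v\ge128\,m_v\deg v .$$
The families $\ee_v$ are pairwise disjoint, and so
\begin{equation}\label{missing}
\|\uu\|\le\|\sss(T)\|-128Q+\|\LL\| .
\end{equation}

\medskip\noindent\emph{A competing union of stars.}
List $T$ as $y_1,\ldots,y_t$ in non-decreasing order of degree. List $[n]\setminus T$ as $z_1,z_2,\ldots$ in non-increasing order of degree. Let $j\le t$ be the largest positive integer with
$$\deg z_{u+j}>4\deg y_j,$$
and let $j:=0$ if there is none. Put
$$Y:=\{y_1,\ldots,y_j\},\qquad Z:=\{z_1,\ldots,z_{u+j}\},\qquad \sigma:=\deg z_{u+j+1}.$$
By construction,
\begin{equation}\label{degrees}
\deg Y\le\tfrac14\deg Z,\qquad (u+j)\sigma\le\deg Z,\qquad \sigma\le4\deg y_i\ \text{ for } i>j .
\end{equation}
The set $T':=(T\setminus Y)\cup Z$ has exactly $s$ elements. By Claim~\ref{top}(ii) and \eqref{degrees},
\begin{equation}\label{competitor}
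\|\sss(T')\|\ge\|\sss(T)\|-\deg Y+\tfrac12\deg Z\ge\|\sss(T)\|+\tfrac14\deg Z .
\end{equation}

No element of $Z$ is heavy. Indeed, if $u>0$, then all heavy elements are in $T$. If $u=0$, then every element of $Z$ has degree greater than $\deg y_1$, while heavy elements outside $T$ have degree at most $\deg y_1$.

\begin{cla}\label{light}
$\|\LL\|\le\frac1{50}\deg Z+64Q$.
\end{cla}

\begin{proof}
If $z$ is not heavy, then Lemma~\ref{sample} gives
\begin{equation}\label{nonheavy}
\mu_{p_1}(\uu^z)\le2^{-12}\cdot18\ln2<\tfrac1{300}.
\end{equation}
For $z\in Z$, apply Lemma~\ref{dom} to the function $B\mapsto\omega(B\cup\{z\})$. Together with Claim~\ref{top}(i), this gives
$$\|\uu\cap\sss(z)\|\le\tfrac1{300}\,\omega(\sss(z))\le\tfrac1{150}\deg z .$$

It remains to count the family $\LL'$ of members of $\LL$ that avoid $Z$. Every $v\notin T\cup Z$ satisfies $\omega(\sss(v))\le2\sigma$. Lemma~\ref{key}, applied on the ground set $[n]\setminus(T\cup Z)$, yields
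\begin{equation}\label{rest}
\|\LL'\|\le8\sigma\,\frac{\mu_q(\LL)}q\qquad\text{for } q\in\{p,p_2\}.
\end{equation}

If $u=0$, we take $q=p$. By \eqref{lightmeasure}, $\|\LL'\|\le16\sigma M$.

If $u>0$, then no element outside $T$ is heavy. By \eqref{nonheavy}, Lemma~\ref{decay} applies to $\LL$ at bias $p_1$. Moreover, Lemma~\ref{sample} and $\mu_p(\LL)\le\frac12$ give $\mu_{p_1}(\LL)/p_1\le2\mu_p(\LL)/p$. Therefore
$$\frac{\mu_{p_2}(\LL)}{p_2}\le2^{-11}\,\frac{\mu_{p_1}(\LL)}{p_1}\le2^{-10}(u+2M),$$
and we use \eqref{rest} with $q=p_2$.

In both cases
$$\|\LL'\|\le\tfrac1{100}\sigma u+16\sigma M .$$
The elements $y_1,\ldots,y_j$ contribute at most $16\cdot2^{-18}\sigma j\le\frac1{100}\sigma j$ to $16\sigma M$. By \eqref{degrees}, the other elements of $T$ contribute at most $64Q$. Using \eqref{degrees} once more, we get $\|\LL'\|\le\frac1{100}\deg Z+64Q$. Since $\frac1{150}+\frac1{100}<\frac1{50}$, the claim follows.
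\end{proof}

Combining \eqref{missing}, \eqref{competitor} and Claim~\ref{light}, we conclude that
$$\|\uu\|\le\|\sss(T')\|-\tfrac15\deg Z-64Q\le e_s(\dd,k).$$
In case of equality, $\deg Z=Q=0$. Then $\|\LL\|=0$ by Claim~\ref{light}, that is, $\uu\cap\dd^{(k)}\subset\sss(T)$.
\end{proof}

\section{Other proofs}

\begin{proof}[Proof of Theorem~\ref{main}]
Extend $\ff$ to a maximal family $\mathcal G\subset2^{[n]}$ of non-empty sets of size at most $k$ with $\nu(\mathcal G)\le s$. The new sets need not belong to $\dd$. Put $\uu:=\mathcal G^\uparrow$, so that $\nu(\uu)\le s$.

We check that $\uu$ is $(s,k)$-closed. Let $A\notin\uu$ and $0<|A|<k$. By maximality, there are $B_1,\ldots,B_s\in\mathcal G$ that are disjoint from $A$ and from each other. If $A\cup\{u\}\in\uu$, then $u$ must lie in $B_1\cup\ldots\cup B_s$. This set has at most $sk$ elements.

Take $p=\frac1{4s}$. By Lemma~\ref{biased}(i), $\mu_p(\uu)\le1-(1-p)^s$. Theorem~\ref{transfer} now gives \eqref{eqmain}. If equality holds, then $\ff\subset\dd^{(k)}\cap\sss(T)$ with $|T|\le s$, and the two families coincide by the definition of $e_s(\dd,k)$.
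\end{proof}

\begin{proof}[Proof of Theorem~\ref{rainbow}]
Put $C:=2^{38}C_0$ and $p:=\frac1{2C_0s}$. Suppose that there is no rainbow matching. Add non-empty sets of size at most $k$ to the families for as long as this remains true. Let $\uu_0,\ldots,\uu_s$ be the up-sets generated by the resulting families. They have no rainbow matching either.

Each $\uu_i$ is $(s,k)$-closed by the argument in the previous proof, where the $s$ disjoint sets now come from the other $s$ families. By Lemma~\ref{biased}(ii), $\mu_p(\uu_i)\le1-(1-p)^s$ for some $i$. Theorem~\ref{transfer} gives $|\ff_i|\le e_s(\dd_i,k)$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{spread}]
Put $\rho:=p/2$. Let $\omega(A):=\rho^{|A|-k}$ for $A\in\dd$ with $|A|\le k$, and $\omega(A):=0$ otherwise. Every member of $\dd$ of size less than $k$ has at least $5k/p-k\ge2k/\rho$ one-element extensions in $\dd$. As in Claim~\ref{top}(i), this implies $\omega(\sss(v))\le2\Delta$ for all $v$. By Lemma~\ref{key},
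$$|\ff|\le\omega(\ff^\uparrow)\le\frac{4\Delta}p\cdot\frac{\mu_p(\ff^\uparrow)}{1-\mu_p(\ff^\uparrow)},$$
and it remains to rearrange.
\end{proof}

\section{Concluding remarks and open problems}

Our theorems determine the extremal value exactly, but their ranges are optimal only up to constant factors. In particular, we do not settle the Holroyd--Talbot--Borg conjecture, and we do not extend the known range of the Erd\H os Matching Conjecture for the full cube. The following questions ask for the sharp ranges.

\begin{prb}
Does Theorem~\ref{weighted} hold for all $\rho\le1/s$?
\end{prb}

The answer is yes for $s=1$ by \cite{CLL}. For $s\ge2$ the special case $\omega(A)=\rho^{|A|}$ is the biased form of the Erd\H os Matching Conjecture.

\begin{prb}
Does \eqref{eqmain} hold whenever all maximal members of $\dd$ have size at least $(s+1)(k+1)$?
\end{prb}

Finally, let us note that the matching number entered the proof of Theorem~\ref{main} only through the two hypotheses of Theorem~\ref{transfer}. It would be interesting to know which other Tur\'an-type problems whose solution is a union of stars, such as those in \cite{KL,KLLM}, transfer to all down-sets.

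\begin{thebibliography}{99}

\bibitem{AK} R. Ahlswede and L. H. Khachatrian, The complete intersection theorem for systems of finite sets, European J. Combin. 18 (1997), 125--136.

\bibitem{ALWZ} R. Alweiss, S. Lovett, K. Wu and J. Zhang, Improved bounds for the sunflower lemma, Ann. of Math. 194 (2021), 795--815.

\bibitem{B} C. Berge, A theorem related to the Chv\'atal conjecture, Proc. Fifth British Combinatorial Conference (1975), 35--40.

\bibitem{Bo} P. Borg, Extremal $t$-intersecting sub-families of hereditary families, J. London Math. Soc. 79 (2009), 167--185.

\bibitem{CLL} F. Chang, H. Liu and M. Liu, A proof of Chv\'atal's conjecture via a sharp correlation inequality, arXiv:2609.19123.

\bibitem{C} V. Chv\'atal, Intersecting families of edges in hypergraphs having the hereditary property, Hypergraph Seminar, Lecture Notes in Math. 411 (1974), 61--66.

\bibitem{EFF} D. Ellis, Y. Filmus and E. Friedgut, Chv\'atal's conjecture: a proof from The Book, arXiv:2609.28404.

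\bibitem{EKL} D. Ellis, N. Keller and N. Lifshitz, Stability versions of Erd\H os--Ko--Rado type theorems via isoperimetry, J. Eur. Math. Soc. 21 (2019), 3857--3902.

\bibitem{E} P. Erd\H os, A problem on independent $r$-tuples, Ann. Univ. Sci. Budapest. 8 (1965), 93--95.

\bibitem{F} P. Frankl, Improved bounds for Erd\H os' Matching Conjecture, J. Combin. Theory Ser. A 120 (2013), 1068--1072.

\bibitem{FK} P. Frankl and A. Kupavskii, Perfect matchings in down-sets, arXiv:2201.03865.

\bibitem{FK2} P. Frankl and A. Kupavskii, The Erd\H os Matching Conjecture and concentration inequalities, J. Combin. Theory Ser. B 157 (2022), 366--400.

\bibitem{FKNP} K. Frankston, J. Kahn, B. Narayanan and J. Park, Thresholds versus fractional expectation-thresholds, Ann. of Math. 194 (2021), 475--495.

\bibitem{Har} T. E. Harris, A lower bound for the critical probability in a certain percolation process, Proc. Cambridge Philos. Soc. 56 (1960), 13--20.

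\bibitem{HT} F. Holroyd and J. Talbot, Graphs with the Erd\H os--Ko--Rado property, Discrete Math. 293 (2005), 165--176.

\bibitem{HLS} H. Huang, P.-S. Loh and B. Sudakov, The size of a hypergraph and its matching number, Combin. Probab. Comput. 21 (2012), 442--450.

\bibitem{Kee} P. Keevash, On Kahn's flow conjecture, arXiv:2609.23595.

\bibitem{KLLM} P. Keevash, N. Lifshitz, E. Long and D. Minzer, Tur\'an problems for expanded hypergraphs, Combinatorica 45 (2025).

\bibitem{KL} N. Keller and N. Lifshitz, The junta method for hypergraphs and the Erd\H os--Chv\'atal simplex conjecture, Adv. Math. 392 (2021), 107991.

\bibitem{K} D. J. Kleitman, Families of non-disjoint subsets, J. Combin. Theory 1 (1966), 153--155.

\bibitem{Ku} A. Kupavskii, Intersection theorems for uniform subfamilies of hereditary families, arXiv:2311.02246.

\bibitem{OD} R. O'Donnell, Analysis of Boolean Functions, Cambridge University Press, 2014.

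\end{thebibliography}

\end{document}
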